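\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}\def\A{\mathcal{A}}\def\W{\mathcal{W}}
\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}\def\e{\mathbf{e}}
\def\HH{\mathsf{H}}\def\JJ{\mathsf{J}}\def\hh{\mathsf{h}}
\def\vol{\operatorname{vol}}\def\covol{\operatorname{covol}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\newtheorem{pozn}[lem]{Remark}

\begin{document}
\title{On minimal alphabets for periodic representations\\ in algebraic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta$, $|\beta|>1$, be an algebraic number of degree $d$ and Mahler measure $M$. We ask how few digits, zero included, give every element of $\Q(\beta)$ an eventually periodic representation in base $\beta$. We prove that $m\ge3$ digits suffice whenever a certain growth rate $\rho_m(\beta)$ exceeds $M$, and that they can be taken in $\Z$ if $m\ge d+3$. If $\beta$ has no conjugate of modulus $1$, then $\rho_m(\beta)\ge M$ is necessary.

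Among the bases with a conjugate inside the unit circle and none on it, all but finitely many of each degree therefore have a smallest integer alphabet of exactly $\lceil M\rceil$ digits. We also prove that infinitely many such bases need $\lceil M\rceil+1$ digits, even if complex digits are allowed.
\end{abstract}

\section{Introduction}

Let $\beta\in\C$, $|\beta|>1$, be algebraic, and let $\A\subset\C$ be an alphabet, that is, a finite set containing $0$. Put
$$
{\rm Per}_\A(\beta)=\Big\{\sum_{i\ge -L}a_i\beta^{-i}: L\in\Z,\ a_i\in\A,\ (a_i)\text{ eventually periodic}\Big\}.
$$
We call $\A$ \emph{complete} if ${\rm Per}_\A(\beta)=\Q(\beta)$. By a theorem of Schmidt~\cite{Schmidt}, Pisot bases have complete integer alphabets. Baker, Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{BMPV} extended this to bases with no conjugate on the unit circle, provided the leading coefficient of the minimal polynomial is invertible in $\Z[\beta,\beta^{-1}]$. Kala and V\'avra~\cite{KV} removed the second hypothesis, and V\'avra~\cite{Vavra} the first.

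The resulting alphabets are large, as V\'avra points out. Dutykh and Verger-Gaugry~\cite{DV} relate the size of those in~\cite{BMPV,KV} to powers of the Mahler measure, and ask for the smallest symmetric set of consecutive integers. We allow arbitrary digits and study the following question.

\smallskip
{\it Question:} What is the least size $\nu(\beta)$ of a complete alphabet, and the least size $\nu_\Z(\beta)$ of a complete alphabet in $\Z$?
\smallskip

Let $d$ be the degree and $M$ the Mahler measure of $\beta$. The answer depends on a growth rate $\rho_m(\beta)\le m$, see Definition~\ref{d:words}. Our main result, Theorem~\ref{t:main}, states that for every algebraic base and every $m\ge3$,
$$
\rho_m(\beta)>M\quad\Longrightarrow\quad \nu(\beta)\le m\quad\text{and}\quad\nu_\Z(\beta)\le\max(m,d+3).
$$
Conversely, $\nu(\beta)\le m$ implies $\rho_m(\beta)\ge M$ when no conjugate has modulus $1$.

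The condition $\rho_m(\beta)>M$ reduces to $m>M$, unless $\beta$ is a root of a polynomial with coefficients $0,\pm1$ and $M$ is within $m^{4-m^2}$ of $m$ (Theorem~\ref{t:rho}). Hence, among the bases with a conjugate inside the unit circle and none on it,
$$
\nu_\Z(\beta)=\nu(\beta)=\lceil M\rceil
$$
with finitely many exceptions in each degree (Corollary~\ref{c:exact}). One might expect $\nu(\beta)=\lceil M\rceil$ for all such bases once $M$ is large. Theorem~\ref{t:exc} shows that this is false. The cases we leave open are listed in Section~\ref{s:comments}.

We work in the completions of $\Q(\beta)$, as in~\cite{Vavra}. We first choose digits which admit a sparse representation of zero and are otherwise generic. Long words in these digits represent almost all points of a large lattice box. After a small perturbation of the digits, the sparse word has a small nonzero value, and by inserting or omitting it we keep the expansion away from the missing points. The methods borrowed along the way are credited where they are used.

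\section{Representations of numbers}

Let $f=a_d\prod(x-\beta_i)\in\Z[x]$ be the primitive minimal polynomial of $\beta$, so that $M=|a_d|\prod\max(1,|\beta_i|)$. Put $K=\Q(\beta)$ and $R=\Z[\beta,\beta^{-1}]$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. The height of a nonzero vector $t$ over $K$ is $H(t)=\prod_v\max_j|t_j|_v^{[K_v:\Q_v]}$.

Let $S$ consist of the archimedean places and the places with $|\beta|_v\ne1$. Split it into $S_+,S_0,S_-$ according as $|\beta|_v>1$, $=1$ or $<1$, and write accordingly
$$
\K=\prod_{v\in S}K_v=V_+\times V_0\times V_- .
$$
The maximum norms of $V_\pm$ are denoted by $|\cdot|_\pm$, and $K$ is embedded diagonally. Multiplication by $\beta$ scales the Haar measures of $V_+,V_0,V_-$ by $M,1,M^{-1}$. For $\alpha=\beta^n$ we write $M_\alpha=M^n$.

We use weak and strong approximation and the following standard facts~\cite{CF}. The ring $\mathcal O_S=\mathcal O_KR$ of $S$-integers is a lattice in $\K$, and $R$ has finite index in it. For the standard character $\chi$, the pairing $\chi(\xi x)$ identifies $\K$ with its dual. The annihilator $R^\perp$ is an $R$-submodule of $K$ commensurable with $R$.

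A \emph{box} is a product of closed discs about $0$ of positive radii. The factors of a box $D\subset\K$ are $D_+,D_0,D_-$, and $jD$ denotes the $j$-fold sum $D+\dots+D$. A \emph{cell} is a product of half-open unit grid intervals or squares at the archimedean places and cosets of the valuation rings at the others.

\begin{definition}\label{d:words}
Let $m\ge2$. The \emph{letters} are $0$ and the standard basis vectors $\e_1,\dots,\e_{m-1}$ of $K^{m-1}$. A \emph{word} of length $n$ is a vector $\sum_{0\le i<n}a_i\beta^i$, where the $a_i$ are letters. Let $\W_n$ be the set of these words, and put
$$
\rho_m(\beta)=\lim_{n\to\infty}(\#\W_n)^{1/n}.
$$
\end{definition}

The limit exists by submultiplicativity and is nondecreasing in $m$. For $t\in K^{m-1}$, the scalar product $t\cdot w$ is the value of the word $w$ in the alphabet $\{0,t_1,\dots,t_{m-1}\}$. The next two statements are close to arguments of~\cite{Vavra}.

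\begin{lem}\label{l:per}
Let $\A\subset K$ be an alphabet. Suppose that every $x$ in a neighbourhood of $0$ in $V_+$ is the sum in $V_+$ of a series $\sum_{i\ge-L}a_i\beta^{-i}$, $a_i\in\A$, whose partial sums are bounded in $V_0$. Then $\A$ is complete.
\end{lem}

\begin{proof}
Let $x\in K$. After division by a power of $\beta$, it lies in the given neighbourhood. The remainders $x_n=\beta^n(x-\sum_{i\le n}a_i\beta^{-i})$ belong to a fixed lattice $q^{-1}\mathcal O_S$ and are bounded in $V_+$, $V_0$ and $V_-$. Hence $x_n=x_{n+p}$ for some $n$ and $p>0$, and we may repeat the block $a_{n+1}\cdots a_{n+p}$ forever.
\end{proof}

\begin{prop}\label{p:lower}
If no conjugate of $\beta$ has modulus $1$ and $\nu(\beta)\le m$, then $\rho_m(\beta)\ge M$. In particular $\nu(\beta)\ge M$.
\end{prop}

\begin{proof}
Let $\A$ be complete with at most $m$ digits. Then $\A\subset K$, so $\A\subset\Lambda=q^{-1}\mathcal O_S$ for some $q$. Let $T\subset V_+$ be the compact set of sums $\sum_{i\ge1}a_i\beta^{-i}$, $a_i\in\A$. An eventually periodic representation of $x\in K$ converges to $x$ at every place of $S_+$. So its remainders $x_n\equiv\beta^nx\pmod\Lambda$ eventually lie in $T\times D_-$, with a box $D_-$ independent of $x$.

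As $\beta$ permutes each finite group $r^{-1}\Lambda/\Lambda$, we have $\beta^nx\equiv x$ for infinitely many $n$. Thus the closed set $(T\times D_-)+\Lambda$ contains $K$ and equals $\K$, so $T$ has positive measure. Since $\beta^nT$ is a union of at most $\#\W_n$ translates of $T$, we get $\#\W_n\ge M^n$.
\end{proof}

\begin{pozn}\label{r:uniform}
For an arbitrary base the same bound holds for alphabets with the following analogue of the weak greedy property of~\cite{BMPV}: all $x\in K$ in some neighbourhood of $0$ in $V_+$ have eventually periodic representations with a common starting index $-L$. Indeed, $\beta^{L+1}T$ then has interior points. The alphabets constructed below have this property.
\end{pozn}

\section{Counting words}

Breuillard and Varj\'u~\cite{BV} used Gaussians to bound growth rates of this kind in terms of the Mahler measure. We use a theta series.

\begin{lem}\label{l:theta}
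Let $\Gamma$ be a Euclidean lattice, $s>0$, and $\Theta(s)=\sum_{z\in\Gamma}e^{-s|z|^2}$. The sum of $\exp(-s\sum|z_i|^2)$ over all $(z_0,\dots,z_{n-1})\in\Gamma^n$ with $\sum z_i\beta^i=0$ is at most $\Theta(sM^2)^n$.
\end{lem}

\begin{proof}
By Gauss's lemma $\sum z_ix^i=fh$, where $h=\sum_{i<n}h_ix^i$ and $h_i\in\Gamma$. The real polynomial
$g=a_d\prod_{|\beta_i|>1}(x-\beta_i)\prod_{|\beta_i|\le1}(1-\overline{\beta_i}x)$
satisfies $|g|=|f|$ on the unit circle and $g(0)=\pm M$. By Parseval's identity, $\sum|z_i|^2\ge\sum_{i<n}|Mh_i+c_i|^2$, where $c_i$ depends only on $h_0,\dots,h_{i-1}$. Sum successively over $h_{n-1},\dots,h_0$. By Poisson summation each sum is largest when $c_i=0$.
\end{proof}

A nonzero polynomial with coefficients $0,\pm1$ is said to have \emph{height one}.

\begin{thm}\label{t:rho}
\begin{enumerate}
\item If $\beta$ is not a root of a polynomial of height one, then $\rho_m(\beta)=m$. If it is a root of one with $L$ terms, then $\rho_m(\beta)\le m(1-m^{-L})^{1/L^2}$.
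\item If $m\ge3$ and $M\le m-m^{4-m^2}$, then $\rho_m(\beta)>M$.
\end{enumerate}
\end{thm}

\begin{proof}
Two strings of letters giving the same word yield a polynomial of height one vanishing at $\beta$. Conversely, take such a polynomial, monic and with $L$ terms. Consider the pattern with $\e_1$ at its positive terms and $0$ at its negative terms. Exchanging these letters preserves the word, so the lexicographically least string giving a word contains no translate of the pattern. Among $n$ positions one can greedily choose $n/L^2-O(1)$ disjoint translates. This proves item~1.

If two independent uniform strings of length $n$ give the same word with probability $\pi_n$, then $\#\W_n\ge1/\pi_n$. Regard the letters as the basis vectors of $\Z^m$, and let $\Gamma\subset\Z^m$ consist of the vectors with sum zero. Two random letters differ by $z\in\Gamma$ with probability at most $m^{-1-|z|^2/2}$. Each $z\in\Gamma$ is a sum of at most $|z|^2/2$ of the $m(m-1)$ shortest vectors. Lemma~\ref{l:theta} gives $\pi_n^{1/n}\le m^{-1}\sum_{j\ge0}\big(m(m-1)m^{-M^2}\big)^j$, whence
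$$
\rho_m(\beta)-M\ \ge\ m-M-(m-1)m^{2-M^2}.
$$
The right side is concave for $M\ge1$. It is positive at $M=m-m^{4-m^2}$, where $M^2\ge m^2-1$. It is also positive at $M=m-2$ if $m\ge4$, and at $M=1.6$ if $m=3$. By monotonicity in $m$, only the case $m=3$, $M\le1.6$ remains.

Put $\vartheta(s)=\sum_{j\in\Z}e^{-sj^2}$. For $|u|\le1/2$, pairing $j$ with $-j$ and using Poisson summation,
$$
\cos^2\pi u\le e^{-\pi^2u^2}\le\frac{\sum_je^{-\pi^2(u+j)^2}}{\sum_je^{-\pi^2j^2}}=\frac1{\vartheta(1)}\sum_je^{-j^2}e^{2\pi iju}.
$$
For two letters, $\pi_n$ is the mean of $\prod_{i<n}\cos^2\pi u_i$ over the characters of $R$, where $2\pi u_i$ is the argument of the character at $\beta^i$. So Lemma~\ref{l:theta} gives $\rho_2(\beta)\ge\vartheta(1)/\vartheta(M^2)$.

If $\Q(\beta^2)\ne K$, replacing $\beta$ by $\beta^2$ lowers the degree and changes neither $M$ nor $\rho_3$. We may thus assume that $\beta^2$ generates $K$, so that its Mahler measure is $M^2$. Using the letters $0,\e_1$ at even positions and $0,\e_2$ at odd ones, we get $\rho_3(\beta)\ge\rho_2(\beta^2)\ge\vartheta(1)/\vartheta(M^4)$. It remains to check that $g(s)=s^{1/4}\vartheta(s)<g(1)$ for $1<s\le1.6^4$. We have $g(s)=g(\pi^2/s)$, and $g$ increases on $[4,\infty)$ because $8s\sum_{j\ge1}j^2e^{-sj^2}<1$ there. Hence $g$ decreases on $[1,2.4]$. On $[2.4,1.6^4]$ we have $g\le\max(\sqrt2\,\vartheta(2.4),\,1.6\,\vartheta(4))<1.7<g(1)$.
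\end{proof}

\section{Choice of the digits}

Until the end of the proof of Theorem~\ref{t:main}, we fix $m\ge3$ with $\rho_m(\beta)>M$, and a field $F$ which is to contain the digits. Either $F=K$, or $F=\Q$ and $m\ge d+3$. Put $d_F=[K:F]$. We divide the positions in a word, according to their residues modulo a large integer $\ell$, into the classes
$$
\Pi_0=[0,d],\quad\Pi_1=[d+1,2d],\quad\Pi_2=[2d+1,3d],\quad\Pi_3=[3d+1,\ell-1].
$$

\begin{lem}\label{l:blocks}
One can choose $\ell$ so that $\gamma=\beta^\ell$ has the following properties.
\begin{enumerate}
\item $\Q(\gamma)=K$, $|\gamma|_v\ge e^2$ on $S_+$, and $|\gamma|_v\le e^{-2}$ on $S_-$.
\item There is a set $\mathcal C$ of more than $M_\gamma$ words of length $\ell$, supported on $\Pi_3$, such that for each $n$ the sums $\sum_{i<n}c_i\gamma^i$, $c_i\in\mathcal C$, are distinct.
\item For $j=1,2$, the numbers $\beta^a\gamma^i$, $a\in\Pi_j$, $i\in\Z$, generate the group $R$.
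\end{enumerate}
\end{lem}

\begin{proof}
Item 1 holds for every large prime $\ell$. Words of length $\ell$ lie in $R^{m-1}$, are bounded at the places of $S_-$, and are $O(\ell)$ at those of $S_0$. So a ball of fixed radius $r$ in $V_+^{m-1}$ contains only $\ell^{O(1)}$ of them. As $\rho_m(\beta)>M$, for large $\ell$ there are more than $M_\gamma$ words supported on $\Pi_3$ at mutual distances exceeding $r=\sum_{i\ge1}|\beta^{-i}|_+$. A difference in the leading block cannot be cancelled by the following blocks, which gives item~2.

The quotient of $R$ by the subgroup in item~3 is a torsion group and a finitely generated $\Z[\gamma^{\pm1}]$-module, so a positive integer annihilates it. It is also divisible, since any $d$ consecutive powers of $\beta$ span $R/pR$ for every prime $p$. Hence it is zero.
\end{proof}

The class $\Pi_0$ is reserved for a word of the form
\begin{equation}\label{eq:Q}
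Q=P(\gamma)\e_1+(1+\gamma^n)\sum_{j=1}^{d_F}\beta^j\e_{j+1},
\end{equation}
where $n\ge1$ and $P$ has coefficients $0,1$ and degree at most $n$. If $t_1=1$, the equation $t\cdot Q=0$ says that $\sum_{j=1}^{d_F}\beta^jt_{j+1}=-P(\gamma)/(1+\gamma^n)$. It determines $t_2,\dots,t_{d_F+1}\in F$. We now define a random limit of such vectors $t$.

If $F=K$, let $S'=S_+\cup S_-$. If $F=\Q$, let $S'$ consist of all places of $K$ lying over the same places of $\Q$ as those of $S$. Let $\mathbb F$ be the product of the completions of $F$ below $S'$. Then
$$
\prod_{v\in S'}K_v=\bigoplus_{j=1}^{d_F}\beta^j\mathbb F=V_+\times V_-\times V',
$$
where $|\gamma|_v=1$ at the places of $V'$. By strong approximation, the closure $O$ of $\Z[\gamma^{\pm1}]$ in $V'$ is open. Take independent fair bits $b_i,b_i'$ and an independent $\zeta$, uniform in a box contained in $O$. Define $t^*\in\mathbb F^{m-1}$ by $t^*_1=1$ and
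$$
\sum_{j=1}^{d_F}\beta^jt^*_{j+1}=\tau^*:=-\Big(\sum_{i\ge0}b_i\gamma^{-i},\ \sum_{i\ge0}b_i'\gamma^i,\ \zeta/2\Big).
$$
Any remaining coordinates are independent and uniform in the unit box of $\mathbb F$.

\begin{lem}\label{l:approx}
Fix $t^*$ and a neighbourhood $\mathcal U$ of it. For all large $k$ there is $t\in F^{m-1}\cap\mathcal U$ such that $t_1=1$, $|t_{m-1}-t^*_{m-1}|_\pm\le e^{-k^2}$, $\log H(t)\ll k^2$, and $t\cdot Q=0$ for a word~\eqref{eq:Q} of length $O(k^2)$.
\end{lem}

\begin{proof}
To approximate $t_j^*$ for $j>d_F+1$, use the lattice $\mathcal O_S\cap F$ multiplied by the $O(k^2)$-th power of a rational number that is small at all places of $S$. It remains to approximate $\tau^*$. Put $P_0=\sum_{i\le n'}(b_i'x^i+b_ix^{n-i})$. If $F=K$, take $P=P_0$, $n'=k^2$ and $n=2n'+1$. The error is $O(e^{-2k^2})$.

If $F=\Q$, then $m-1>d_F+1$, so one approximation independent of $k$ suffices. In $V'$ the powers of $\gamma$ lie in a compact group, so $\gamma^n\to1$ along some sequence of $n$. Along it $\sum_{0<i<n}\gamma^i\to-1$. Hence, for every $n'$, the finite sums of distinct powers $\gamma^i$ with $i>n'$ are dense in $O$. Fix a large $n'$ and such a sum $P_1(\gamma)$ close to $\zeta-\sum_{i\le n'}(b_i'\gamma^i+b_i\gamma^{-i})$. Take $P=P_0+P_1$, with $n$ far along the sequence.
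\end{proof}

Fix boxes $B\subset B'$ in $\K$ with $R^\perp\cap(\gamma B+B)=\{0\}$ and $R+B'=R^\perp+B'=\K$. For $t\in K^{m-1}$ and $j=1,2$, put
$$
\phi_j(\xi)=\prod_{a\in\Pi_j}\Big|\frac1m\Big(1+\sum_{r=1}^{m-1}\chi(\beta^a\xi t_r)\Big)\Big|^2 .
$$
By item 3 of Lemma~\ref{l:blocks} and compactness of $\K/R^\perp$, there are $i_0,c_0>0$, independent of $t$, such that
\begin{equation}\label{eq:near}
\prod_{|i|\le i_0}\phi_j(\gamma^i\xi)>e^{-c_0}\quad\Longrightarrow\quad\xi t_r\in R^\perp+B\ \text{ for all }r.
\end{equation}
Item 3 below is a version of the Erd\H os--Kahane argument, see~\cite{PSS}.

\begin{lem}\label{l:generic}
Almost surely there are $C,c>0$ with the following properties.
\begin{enumerate}
\item $|t^*\cdot(w-w')|_v\ge e^{-Cn}$ for distinct $w,w'\in\W_n$ and $v\in S_+\cup S_-$.
\item $|t^*_{m-1}-\alpha|_+\gg H(1,\alpha)^{-C}$ for $\alpha\in K$.
\item Let $\delta>0$ and $n\ge n(\delta)$. Suppose that $t_1=1$, $|t_{m-1}-t^*_{m-1}|_\pm\le e^{-n}$ and $\xi,\xi t_{m-1}\in B$. Then for $j=1,2$,
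$$
\prod_{i=0}^{n-1}\phi_j(\gamma^i\xi)\le e^{-cn}\ \text{ if }|\xi|_+\ge\delta,\qquad
\prod_{i=1}^{n}\phi_j(\gamma^{-i}\xi)\le e^{-cn}\ \text{ if }|\xi|_-\ge\delta .
$$
\end{enumerate}
\end{lem}

\begin{proof}
We claim that there is $s>0$ such that, for $v\in S_+\cup S_-$ and $q\in K_v^{m-1}$ with $\max_{j\ge2}|q_j|_v=1$,
\begin{equation}\label{eq:nc}
\PP(|t^*\cdot q|_v\le\epsilon)\ll\epsilon^s .
\end{equation}
Let $v$ lie over $p\le\infty$. A suitable $\Q_p$-coordinate of $t^*\cdot q$ is an affine function of the independent ingredients of $t^*$, and its linear part $L$ in one of them has norm $\asymp1$. Condition on the others. The claim is clear if this ingredient is uniform in a box.

Suppose it is $\sum b_i\gamma^{-i}$; the other series is treated in the same way. The norms of the functionals $L(\gamma^{-i}\,\cdot)$ decrease by ratios lying between two constants in $(0,1)$. Any $d$ consecutive powers of $\gamma$ form a basis of $K$, so for one of any $d$ consecutive indices $|L(\gamma^{-i})|$ is comparable to this norm. Hence there is a sequence of indices with bounded gaps along which $|L(\gamma^{-i})|$ decreases by factors of at least $3$. The first $r$ corresponding bits give $2^r$ sums which are $e^{-O(r)}$-separated. This proves~\eqref{eq:nc}.

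By the product formula, a nonzero coordinate of $w-w'$ has absolute value at least $e^{-O(n)}$. There are at most $m^{2n}$ pairs $w,w'$, and $X^{O(1)}$ elements of $K$ of height at most $X$, for $X\ge2$. Items 1 and 2 now follow from~\eqref{eq:nc} and the Borel--Cantelli lemma.

The two parts of item 3 are symmetric, so we prove the first. Let $Z_n$ be the set of sums $\sum_{i<n}z_i\gamma^i$ with $z_i$ in the finite set $R^\perp\cap(\gamma B'+B')$ and at most $\epsilon n$ of the $z_i$ nonzero. Fix $\epsilon$ so small that $\#Z_n\ll e^{sn/3}$. Almost surely, for large $n$,
\begin{equation}\label{eq:sparse}
|t^*_{m-1}-z'/z|_v>2e^{-n}\qquad(z,z'\in Z_n,\ z\ne0,\ v\in S_+).
\end{equation}
Suppose the product exceeds $e^{-cn}$, and let $\eta$ be $\xi$ or $\xi t_{m-1}$. Choose $y_i\in R^\perp$, with $y_0=0$, so that $\gamma^i\eta-y_i$ lies in $B$ if possible and in $B'$ otherwise. By~\eqref{eq:near}, the latter case occurs for $O(cn+1)$ indices $i\le n$. If it occurs for neither $i$ nor $i+1$, then $y_{i+1}=\gamma y_i$. So $y_n\in Z_n$ if $c$ is small. Thus there are $z,z'\in Z_n$ at bounded distance from $\gamma^n\xi$ and $\gamma^n\xi t_{m-1}$. At a place $v\in S_+$ with $|\xi|_v\ge\delta$ we get $|t_{m-1}-z'/z|_v\ll e^{-2n}/\delta$, contradicting~\eqref{eq:sparse}.
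\end{proof}

From now on $t^*$, $C$ and $c$ are fixed as in Lemma~\ref{l:generic}.

\section{Entropy of the generic digits}

The next proposition follows Hochman's strategy~\cite{Hochman}, which Rapaport~\cite{Rap1,Rap2} developed for real diagonal systems. The reduction to two-point measures goes back to Varj\'u~\cite{Varju}. Since we need complex and $p$-adic coordinates, we give a full proof.

\begin{prop}\label{p:entropy}
Let $S_n=\sum_{i<n}(t^*\cdot c_i)\gamma^i$, with $c_i$ independent and uniform in $\mathcal C$. The cell of $V_+$ containing $S_n$ has Shannon entropy $n\log M_\gamma-o(n)$. So does the cell of $V_-$ containing $\gamma^{-n}S_n$.
\end{prop}

\begin{proof}
The second statement is the first with $\gamma^{-1}$ in place of $\gamma$. We prove the first for every subproduct $E$ of $V_+$, by induction on the number of factors. Here $M_\gamma$ is replaced by the factor $M_E$ by which $\gamma$ scales the measure of $E$.

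Let $G\in E$ have independent coordinates, standard Gaussian at the archimedean places and uniform on the valuation ring at the others. Put $G_j=\gamma^{-j}G$. Then $G_j$ has the law of $G_{j+1}+N_j$ for an independent $N_j$. Write $\hh$ for differential entropy and $I$ for mutual information. For a bounded random variable $Y$, put
\begin{align*}
\HH_j(Y)&=I(Y;Y+G_j)=\hh(Y+G_j)-\hh(G_j),\\
\Delta_j(Y)&=\HH_{j+1}(Y)-\HH_j(Y)=\log M_E-I(N_j;N_j+Y+G_{j+1}).
\end{align*}
All summands here and below are independent. Up to $O(1)$, $\HH_j(Y)$ is the entropy of the cell containing $\gamma^jY$. Also $0\le\Delta_j\le\log M_E$, and $\Delta_j$ is translation invariant and concave in the law of $Y$. In particular, adding an independent variable does not decrease it.

Let $X=\sum_{i\ge1}(t^*\cdot c_i)\gamma^{-i}$. Then $\gamma^nX$ has the law of $S_n+X$, so $\Delta_j(X)$ increases to a limit $\alpha$. We must show that $\alpha=\log M_E$. Put
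$$
\JJ_j(Y)=\HH_0(\gamma^jX+Y)-\HH_0(\gamma^jX)=I(Y;Y+\gamma^jX+G).
$$
By the data processing inequality, this is subadditive over independent sums and decreases with $j$ to a limit $\JJ(Y)$. Moreover,
\begin{equation}\label{eq:gain}
0\le\Delta_0(\gamma^jX+Y)-\Delta_0(\gamma^jX)=\JJ_{j+1}(\gamma Y)-\JJ_j(Y).
\end{equation}

For a fair bit $b$ and $z\in E$, the number $\JJ_j(bz)$ is the Jensen--Shannon divergence between the law of $\gamma^jX+G$ and its translate by $z$. These functions of $z$ are equicontinuous, so they converge locally uniformly. The limit vanishes exactly when the total variation distance of the two laws tends to zero. Therefore
$$
U=\{z\in E:\JJ(b\gamma^lz)=0\text{ for all }l\in\Z\}
$$
is a closed $\Z[\gamma^{\pm1}]$-module. This ring is dense in $E$ by strong approximation, so $U$ is a subproduct of $E$.

Suppose that $U\ne0$. Let $Y$ be a finite sum $\sum b_rz_r$ with fair bits $b_r$ and $z_r\in U$. Then $\JJ(\gamma^lY)=0$ for all $l$, and~\eqref{eq:gain} gives
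$$
\Delta_i(X+Y)\le\lim_{j\to\infty}\Delta_0(\gamma^jX+\gamma^iY)=\alpha .
$$
The uniform law on the cell of $U$ containing $0$ is a weak limit of such laws with uniformly bounded supports: use binary expansions at the archimedean places and random walks on the valuation rings. So the inequality holds for this $Y$ too. Let $\pi:E\to E/U$ be the projection. The chain rule gives $\hh(X+Y+G_n)\ge\hh(\pi X+\pi G_n)+\hh(Y)$, the last entropy being taken in $U$. By induction,
$$
n\alpha\ge\HH_n(X+Y)-O(1)\ge n\log M_U+\HH_n(\pi X)-O(1)=n\log M_E-o(n),
$$
as required.

It remains to exclude $U=0$. We have $\HH_0(S_n)\le n\log M_\gamma+O(1)$. By item 1 of Lemma~\ref{l:generic}, $\HH_{C'n}(S_n)\ge n\log\#\mathcal C-O(1)$ for a constant $C'$. As $\#\mathcal C>M_\gamma$, there are $\eta>0$ and pairs $(j,n)$, with $j$ arbitrarily large, such that $Y=\gamma^jS_n$ satisfies $\Delta_0(Y)\ge\eta$.

Take a large $r$, and let $\Sigma=\{z:1/r\le|z|\le r\}$. Remove from the law of $Y$, as long as possible, maximal multiples of measures $\frac12(\delta_x+\delta_{x+z})$ with $z\in\Sigma$. Let $\mu$ be the removed mass, and let $Y'$ have the normalized remaining law. Its atoms form clusters of diameter less than $1/r$ at distances greater than $r$. Let $\kappa$ be the cluster of $Y'$. As $r\to\infty$, uniformly in $Y'$,
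$$
\HH_1(Y')\le H(\kappa)+o(1),\qquad\HH_0(Y')\ge H(\kappa)-o(1),
$$
where $H(\kappa)$ is the Shannon entropy. The first inequality follows by conditioning on $\kappa$. For the second, $\kappa$ is determined by $Y'+G$ together with the archimedean coordinates of $G$ rounded to the nearest multiples of $r/10$, and these have entropy $o(1)$. The usual bounds for the entropy of a mixture now give
$$
\eta\le o(1)+\mu\log M_E-\mu\log\mu-(1-\mu)\log(1-\mu).
$$
Fixing $r$ large, we obtain $\mu\ge\mu_0>0$, independently of $j$ and $n$.

By~\eqref{eq:gain}, $\JJ(b\gamma^lz)$ is nondecreasing in $l$. It tends to $0$ as $l\to-\infty$, and for $z\ne0$ it is eventually positive because $U=0$. By compactness there are $l$ and $c'>0$ with $\JJ(b\gamma^lz)-\JJ(b\gamma^{-l}z)\ge2c'$ on $\Sigma$. For large $j$, \eqref{eq:gain} and concavity therefore give
$$
\sum_{-l\le i<l}\big(\Delta_i(\gamma^jX+Y)-\Delta_i(\gamma^jX)\big)\ge\mu_0c'.
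$$
But $\gamma^jX+Y$ has the law of $\gamma^{j+n}X$. So the left side is at most $2l(\alpha-\Delta_{j-l}(X))$, which tends to $0$. This is a contradiction.
\end{proof}

\section{Values of long words}

We now combine entropy at most positions with Fourier decay at the others, an idea of Shmerkin~\cite{Shmerkin}. Our aim is a statement about individual lattice points.

Let $Y$ be a random variable in $V_+$, $V_-$ or $V_+\times V_-$, and let $Y'$ be an independent copy. For a fixed box $D$ we have the standard estimates
\begin{equation}\label{eq:coll}
\sum_{\text{cells }A}\PP(Y\in A)^2\asymp\PP(Y-Y'\in D)\asymp\int_D|\EE\chi(\xi Y)|^2\,d\xi .
\end{equation}
They follow from the Cauchy--Schwarz inequality and from Parseval's identity with Fej\'er kernels. The upper bound for the probability holds for all translates of $D$. The upper bound for the integral remains valid if a weight of modulus one is inserted in the expectation.

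Let $t\in K^{m-1}$ satisfy $t_1=1$ and $|t_j-t_j^*|_\pm\le1$. For a random word $w$ of length $a$, put $\widehat w(\xi)=\EE\chi(\xi\,t\cdot w)$. Let $\kappa_+(w)$ and $\kappa_-(w)$ be $M^a$ times the sum in~\eqref{eq:coll}, for $t\cdot w\in V_+$ and for $\beta^{-a}t\cdot w\in V_-$ respectively. Note that $\beta^{-a}t\cdot w$ is bounded in $V_+$ and $t\cdot w$ is bounded in $V_-$. Hence, if $u=w+\beta^aw'$ with an independent word $w'$ of length $a'$, then~\eqref{eq:coll} gives
\begin{gather}
\kappa_\pm(u)\ll\kappa_\pm(w)\kappa_\pm(w'),\label{eq:sub}\\
\int_{\beta^{-a}(D_+\times D_-)}|\widehat u(\xi_+,\xi_0,\xi_-)|^2\,d\xi_+d\xi_-\ll M^{-a-a'}\kappa_-(w)\kappa_+(w').\label{eq:two}
\end{gather}
The constants do not depend on $a,a',t,\xi_0$.

The variables in Proposition~\ref{p:entropy} meet only $O(M_\gamma^n)$ cells. So for large $\ell'$, by Markov's inequality, at least half of the words $\sum_{i<\ell'}c_i\gamma^i$ have both their cells of probability at most $e^{c\ell'/8}M_\gamma^{-\ell'}$. A word chosen uniformly among these has $\kappa_\pm\ll e^{c\ell'/8}$ for all $t$ in a small neighbourhood $\mathcal U$ of $t^*$, with a constant independent of $\ell'$. Let $w^{(3)}_n$ be the concatenation of $n$ independent such words. Fix $\ell'$ so large that~\eqref{eq:sub} gives
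\begin{equation}\label{eq:main}
\kappa_\pm(w_n^{(3)})\le e^{c_1n/4}\qquad(n\ge1),\quad\text{where }c_1=c\ell'.
\end{equation}

Put $\theta=\gamma^{\ell'}$. For $j=1,2$, let $w_n^{(j)}$ be a word of the same length $n\ell\ell'$, with independent uniform letters on the class $\Pi_j$ and zeros elsewhere. Then $|\widehat{w_n^{(j)}}(\xi)|^2=\prod_{0\le i<n\ell'}\phi_j(\gamma^i\xi)$. Put $u_n=w_n^{(3)}+w_n^{(1)}$.

Now let $k$ be large, and take $t$ and $Q$ from Lemma~\ref{l:approx}. By item 2 of Lemma~\ref{l:generic}, $\log H(t)\asymp k^2$. From here on, constants may depend on all previous choices, but not on $k$. Let
$$
N=k^6,\qquad\omega=\theta^N=\beta^{n_0},\qquad\Xi=\{\xi\in\K:\xi t_r\in B\text{ for all }r\}.
$$
The set $\Xi$ is a box, and its factors $\Xi_\pm$ lie between fixed boxes.

\begin{lem}\label{l:long}
We have $\kappa_\pm(u_n)\ll e^{c_1k/4}$ for all $n\le N$.
\end{lem}

\begin{proof}
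By symmetry it suffices to bound $a_n=M_\theta^n\int_{\Xi_+}|\widehat{u_n}|^2\asymp\kappa_+(u_n)$. For $n\le k$ use~\eqref{eq:main}. Let $n>k$. Since $|\widehat{u_n}(\xi)|\le|\widehat{u_{n-1}}(\theta\xi)|$, the set $\theta^{-1}\Xi_+$ contributes at most $a_{n-1}$. On its complement $|\xi|_+\gg1$, so item 3 of Lemma~\ref{l:generic} gives
$$
|\widehat{u_n}(\xi)|^2\le e^{-c_1k}\,|\widehat{w_k^{(3)}}(\xi)|^2\,|\widehat{u_{n-k}}(\theta^k\xi)|^2 .
$$
By~\eqref{eq:sub} and~\eqref{eq:main}, $a_n\le a_{n-1}+O(e^{-3c_1k/4})a_{n-k}$. The claim follows because $Ne^{-3c_1k/4}\to0$.
\end{proof}

\begin{prop}\label{p:cover}
Let $\delta=e^{-c_1k/6}$. There are $\lambda\in K$ with $e^{-O(k^2)}\le|\lambda|_v\ll1$ on $S_+$, and $x_0\in t\cdot\W_{n_0}$, with the following property. Put
$$
\Gamma=\lambda R,\qquad D=\lambda B',\qquad\mathcal Y=\Gamma\cap(\omega D+3D).
$$
For all but $O(\delta M_\omega)$ elements $y\in\mathcal Y$, there is a word $w(y)$ of length $n_0$, with zeros on $\Pi_0$, such that $t\cdot w(y)=x_0+y$.
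\end{prop}

\begin{proof}
Let $\Lambda=\sum t_rR$, and let $B_t$ be the box with radii $\max_r|t_r|_v$. The lattice $\Lambda$ has bounded index in $\sum t_r\mathcal O_S$, so
$$
\vol(B_t)/\covol(\Lambda)\asymp H(t),\qquad\covol(\Lambda)\vol(\Xi_0)\asymp H(t)^{-1}.
$$
Minkowski's theorem gives a nonzero $\lambda\in\Lambda$ with $|\lambda|_v\le e^{-c_2k^2}\max_r|t_r|_v$ on $S$, for some $c_2>0$. There is a positive integer $q\le e^{O(k^2)}$ with $q\Lambda\subset R$, so the lower bound for $|\lambda|_v$ follows from the product formula.

Let $\mu$ be the law of $t\cdot(u_N+w_N^{(2)})$ on $\Lambda$, and $\mu_y$ its translate by $y\in\mathcal Y$. We will show that
\begin{equation}\label{eq:tv}
\|\mu-\mu_y\|_1\le\delta .
\end{equation}
This suffices. Indeed, if $x_0$ has law $\mu$, then $x_0+y$ lies outside the support of $\mu$ with probability at most $\delta$, and $\#\mathcal Y\ll M_\omega$.

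Since $\Lambda+D=\K$, comparison of volumes shows that $\mu-\mu_y$ is supported on $O(n_0^dM_\omega H(t))$ points. By Parseval's identity,
$$
\|\mu-\mu_y\|_2^2=\covol(\Lambda)\int_{\K/\Lambda^\perp}|\widehat{u_N}(\xi)|^2g(\xi)\,d\xi,\qquad g(\xi)=|\widehat{w_N^{(2)}}(\xi)|^2\,|1-\chi(\xi y)|^2,
$$
where $d\xi$ is the self-dual measure. We distinguish two kinds of frequencies.

Suppose first that $\xi$ has a representative with $\theta^j\xi\in\Xi$ for some $j\in[k,N-k]$. If this holds for all $j$ in that range, then $|\xi y|_v\le e^{O(k)-c_2k^2}$ on $S$. Otherwise the orbit leaves $\Xi$, forwards or backwards, at some $j$ in the range. Then $|\theta^j\xi|_+\gg1$ or $|\theta^j\xi|_-\gg1$, and item 3 of Lemma~\ref{l:generic} applies with $n=k\ell'$. In all cases $g(\xi)\ll e^{-c_1k}$. By~\eqref{eq:two} and Lemma~\ref{l:long}, these frequencies contribute
$$
\ll Ne^{-c_1k}e^{c_1k/2}H(t)^{-1}M_\omega^{-1}.
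$$

For the other frequencies we use the following claim: if $\gamma^i\xi t_r\in R^\perp+B$ for all $r$ and all $|i|\le k^3$, then $\xi\in\Xi+\Lambda^\perp$. To prove it, note that by the choice of $B$ we can write $\xi t_r=y_r+\eta_r$, with $y_r\in R^\perp$ and $\gamma^i\eta_r\in B$ for all $|i|\le k^3$. The element
$$
q(t_ry_1-y_r)=q(\eta_r-t_r\eta_1)\in R^\perp
$$
has absolute value at most $e^{O(k^2)-2k^3}$ on $S_+\cup S_-$, and at most $e^{O(k^2)}$ on $S_0$. By the product formula it is zero. Thus $y_1\in\Lambda^\perp$ and $\eta_1\in\Xi$, which proves the claim.

Apply the claim to $\theta^j\xi$ for $\gg k^3$ values $j\in[N/3,2N/3]$ spaced $3k^3$ apart. By~\eqref{eq:near}, each of them gives a separate factor at most $e^{-c_0}$ in $g(\xi)$. So $g(\xi)\ll e^{-c_3k^3}$ with $c_3>0$. The mean of $|\widehat{u_N}|^2$ over $\K/\Lambda^\perp$ is the probability that two independent copies of $t\cdot u_N$ coincide, which is at most $M_\omega^{-1}\kappa_+(u_N)$. As $H(t)\le e^{O(k^2)}$, this contribution is smaller than the previous bound.

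The Cauchy--Schwarz inequality now gives $\|\mu-\mu_y\|_1^2\ll n_0^dNe^{-c_1k/2}$, and~\eqref{eq:tv} follows for large $k$.
\end{proof}

\section{Alphabets of minimal size}

\begin{thm}\label{t:main}
Let $\beta$, $|\beta|>1$, be an algebraic number of degree $d$ and Mahler measure $M$, and let $m\ge3$.
\begin{enumerate}
\item If $\rho_m(\beta)>M$, there is an alphabet $\A\subset\Z[\beta]$ of at most $m$ digits, including $0$, with ${\rm Per}_\A(\beta)=\Q(\beta)$. If also $m\ge d+3$, one can take $\A\subset\Z$.
\item If $\rho_m(\beta)<M$ and no conjugate of $\beta$ has modulus $1$, then no alphabet of $m$ complex digits has this property.
\end{enumerate}
\end{thm}

\begin{proof}
Item 2 is Proposition~\ref{p:lower}. For item 1 we keep the notation of Proposition~\ref{p:cover}. Call its exceptional $y$ \emph{bad}, and put $w(y)=0$ for them. Let
$$
\mathcal B=\Gamma+\{r\in D:\omega r\in y+3D\text{ for some bad }y\},\qquad D'=6(\omega^{-1}D_+\times D_0\times D_-).
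$$
The set $\mathcal B$ is closed and is covered by $O(\delta M_\omega)$ translates of $D'+\Gamma$. We construct expansions whose remainders avoid it.

\emph{Choice of the perturbation.} Regard $V_+$ as a subspace of $\K$. Let $x^*$ be the component of $x_0/(\omega-1)$ in $V_+$; it is bounded independently of $k$. Put
$$
\Omega=\{s\in V_+:\omega s+x^*\in\operatorname{int}D_+\}.
$$
For large $k$ this set lies in the interior of $D$. If $s$ is uniform in $\Omega$ and $|z|_v\ge|\omega|_v/2$ on $S_+$, then
\begin{equation}\label{eq:count}
\PP(zs\in a+2D'+\Gamma)\ll M_\omega^{-1}\qquad\text{for every }a\in\K .
\end{equation}
Indeed, $z\Omega$ meets $O(\vol(z\Omega)/\vol(D_+))$ of the sets $a+y+2D'$, $y\in\Gamma$, and each intersection has measure $O(\vol(D_+)/M_\omega)$.

Let $b_0,b_1,\dots$ be new independent fair bits, let $Z_n=\sum_{j<n}b_j\omega^{n-1-j}$, and put $h=k^7$, so that $2^{-h}\le M_\omega^{-1}$. Let $Z_h'$ be an independent copy of $Z_h$. Estimate~\eqref{eq:count} applies to $z=\omega^{n+1}+Z_n$. Except with probability $2^{1-h}$, it also applies to $z=Z_h-Z_h'$. Averaging over $\Omega$, we find $s^*\in\Omega$ such that, for $s=s^*$ and $x=0$,
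\begin{gather}
\PP\big(s(Z_h-Z_h')\in2D'+\Gamma\big)\ll M_\omega^{-1},\label{eq:spread}\\
\sum_{n<h}\PP\big(\omega^n(x-x^*-\omega s_+)-sZ_n\in\mathcal B\big)\ll h\delta .\label{eq:start}
\end{gather}
Here $s_+$ is the component of $s$ in $V_+$. The sets involved are closed and there are finitely many bit patterns. So both bounds persist for all $s\in\K$ near $s^*$ and all $x\in V_+$ near $0$. The same is true of the conditions $s\in D$ and $x-x^*-\omega s_+\in D_+$. By~\eqref{eq:spread}, the covering of $\mathcal B$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:avoid}
\PP(a-sZ_h\in\mathcal B)\ll\sqrt\delta\qquad\text{for every }a\in\K .
\end{equation}

Take $L$ very large. By weak approximation, choose $s\in K$ close to $s^*$ at the places of $S_+$ and very small at the other places of $S\cup S'$. By~\eqref{eq:Q}, there is a unique $\sigma\in F^{m-1}$, supported on the coordinates $2,\dots,d_F+1$, with
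$$
(t+\sigma)\cdot Q=\sigma\cdot Q=\omega^{-L}s .
$$
These choices make $\sigma$ as small as we wish at all places of $S$. We may thus assume that $\omega^h\sigma\cdot w\in D$ for all $w\in\W_{n_0}$. Our alphabet consists of $0$ and the coordinates of $t+\sigma$.

\emph{The expansion.} Let $x\in V_+$ be near $0$. Put $r_0=x-x^*-\omega s_+\in D$, and $w_n=0$ for $n<0$. Define recursively
\begin{equation}\label{eq:rec}
r_{n+1}=\omega r_n-b_ns-\omega^h\sigma\cdot w_{n-h}-y_n,\qquad w_n=w(y_n),
\end{equation}
where $y_n\in\Gamma$ is chosen by a fixed rule so that $r_{n+1}\in D$. Then $\omega r_n\in y_n+3D$. Hence $y_n\in\mathcal Y$, and $y_n$ is not bad unless $r_n\in\mathcal B$.

The remainder $r_n$ and the word $w_{n-1}$ depend only on $b_0,\dots,b_{n-1}$. For $n\ge h$, iterating~\eqref{eq:rec} gives
$$
r_n\equiv a_n-s\sum_{j<h}b_{n-1-j}\omega^j\pmod\Gamma,
$$
where $a_n$ depends only on $b_0,\dots,b_{n-h-1}$. By~\eqref{eq:avoid}, the probability of $r_n\in\mathcal B$ given these bits is at most some $p\ll\sqrt\delta+h\delta$. For $n<h$ the same bound holds unconditionally, by~\eqref{eq:start}. For large $k$ we have $4ph\le1$.

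We now argue as in the local lemma of Peres and Schlag~\cite{PS}. Let $q_n$ be the probability that $r_i\notin\mathcal B$ for all $i<n$. Then $q_n-q_{n+1}\le p\,q_{\max(n-h,0)}$. Since $(1-2p)^h\ge1/2$, induction gives $q_{n+1}\ge(1-2p)q_n>0$. By compactness there is a sequence of bits for which no $y_n$ is bad.

Extend this sequence by $b_{-2}=1$ and $b_n=0$ for the other negative $n$. As $Q$ is supported on $\Pi_0$, where $w_n$ has zeros, each $w_n+b_{n+L}Q$ is a word of length $n_0$. Summing~\eqref{eq:rec} with weights $\omega^{-n-1}$, we obtain in $V_+$
$$
\sum_{n\ge-L-2}\omega^{-n-1}(t+\sigma)\cdot(w_n+b_{n+L}Q)=\omega s_++x^*+r_0=x .
$$
In $V_0$, the sum over $n<n'$ differs from $r_0-\omega^{-n'}r_{n'}$ by $x_0\sum_{0\le n<n'}\omega^{-n-1}$ and at most $L+h+2$ bounded terms. So the partial sums are bounded in $V_0$, and the alphabet is complete by Lemma~\ref{l:per}. Multiplying the digits by a common denominator preserves completeness and puts them in $\Z[\beta]$, or in $\Z$ if $F=\Q$.
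\end{proof}

Let $m_0=\max(3,\lfloor M\rfloor+1)$. Call $\beta$ \emph{exceptional} if it is a root of a polynomial of height one and $M>m_0-m_0^{4-m_0^2}$. Theorems~\ref{t:rho} and~\ref{t:main} give the following bounds.

\begin{coro}\label{c:upper}
If $\beta$ is not exceptional, then $\nu(\beta)\le m_0$ and $\nu_\Z(\beta)\le\max(m_0,d+3)$. For exceptional $\beta$ the same holds with $m_0+1$ in place of $m_0$.
\end{coro}

\begin{coro}\label{c:exact}
Suppose that $\beta$ has a conjugate inside the unit circle, has none on it, and is not exceptional. If $M>2$, then $\nu(\beta)=\lceil M\rceil$. If $M>d+2$, then $\nu_\Z(\beta)=\lceil M\rceil$. In each degree, only finitely many bases are exceptional or have $M\le d+2$.
\end{coro}

\begin{proof}
A Galois automorphism sending $\beta$ inside the unit circle decreases the modulus of $a_d\prod_{|\beta_i|>1}\beta_i=\pm M$. So $M$ is irrational and $m_0=\lceil M\rceil$. Apply Corollary~\ref{c:upper} and Proposition~\ref{p:lower}. An exceptional base is an algebraic integer whose conjugates have modulus less than $2$, so $M<2^d$. Only finitely many algebraic numbers have bounded degree and Mahler measure.
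\end{proof}

\section{Bases that need one more digit}

\begin{thm}\label{t:exc}
There are algebraic units $\beta$, $|\beta|>1$, with no conjugate of modulus $1$ and with arbitrarily large Mahler measure $M$, such that $\nu(\beta)=\lceil M\rceil+1$.
\end{thm}

By Theorem~\ref{t:rho}, we need a polynomial of height one with $L$ terms whose Mahler measure lies below an integer $m$ by less than about $m^{-L}$. We first construct one in many variables. Recall that $\log M(G)$ is then the mean of $\log|G|$ over the unit torus. We use two known results.

\begin{thm}[Lawton~\cite{Lawton}]\label{t:Lawton}
For a nonzero polynomial $G$ in $r$ variables, $M(G(x^{q_1},\dots,x^{q_r}))\to M(G)$ as the length of the shortest nonzero integer vector orthogonal to $(q_1,\dots,q_r)$ tends to infinity.
\end{thm}

\begin{thm}[Schinzel, see~\cite{FFK}]\label{t:Schinzel}
Let $A,B\in\Z[x]$ be coprime, with $A(0)B(0)\ne0$ and $AB$ nonconstant. For every large prime $n$, the polynomial $x^nA+B$ has at most one nonreciprocal irreducible factor, counted with multiplicity.
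\end{thm}

Fix an integer $a\ge5$ so large that $r=a^2$ and $L_0=4r6^a$ satisfy $(10/9)^r>L_0$. Let $e_1<\dots<e_r$ be the numbers $2^i3^j$, $0\le i,j<a$. The polynomials $\Psi_j=x^{2e_j}-x^{e_j}+1$ are distinct cyclotomic polynomials, and
$$
U_j=\frac{x^{6^a}-1}{\Psi_j}=(x^{4e_j}+x^{3e_j}-x^{e_j}-1)\frac{x^{6^a}-1}{x^{6e_j}-1}
$$
has height one. Put $G_n(z,z')=(1-z)(1-z^n)$ for $n\ge2$, and $G_\infty(z,z')=(1-z)(1-z')$. For $\mathbf n\in\{2,3,\dots,\infty\}^r$, let
$$
F_{\mathbf n}=\sum_{j=1}^ry_j\,U_j(x)\,G_{n_j}(z_j,z_j').
$$
This polynomial has height one and at most $L_0$ terms. At a root of $\Psi_j$ only the $j$-th summand survives, which lets us adjust the Mahler measure through each $n_j$ in turn.

\begin{lem}\label{l:tune}
There is $\epsilon_0>0$ with the following property. If $n_i=\infty$ and $0<\epsilon<\epsilon_0$, then replacing $n_i$ by a suitable finite value increases $\log M(F_{\mathbf n})$ by an amount in $[\epsilon-\epsilon^{10/9},\epsilon)$.
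\end{lem}

\begin{proof}
All implied constants depend only on $a$, and $\EE$ denotes the mean over the torus. Let $J_0$ be the Bessel function, and $\varphi_n(s)=\EE J_0(s|G_n|)$. The function $J_0(u)$ and its derivatives are $O((1+|u|)^{-1/4})$. Also $\EE|G_n|^{-1/4}\le\EE|1-z|^{-1/2}<\infty$. Hence the $\varphi_n$ are uniformly Lipschitz and $\varphi_n(s)\ll(1+s)^{-1/4}$.

The difference $\varphi_n-\varphi_\infty$ is the sum of the Fourier coefficients of the smooth function $J_0(4s\sin\pi u\sin\pi u')$ at the points $(jn,-j)$, $j\ne0$. Integrating by parts three times in $u$, we get
\begin{equation}\label{eq:bessel}
\varphi_n(s)-\varphi_\infty(s)\ll
\begin{cases}s^2n^{-3},&s\le1,\\ s^{-1/4}\min(1,(s/n)^3),&s\ge1.\end{cases}
\end{equation}
We have $\log u=\int_0^\infty(J_0(s)-J_0(su))\,ds/s$, and the mean of $J_0(s|\sum y_jc_j|)$ over the $y_j$ is $\prod J_0(s|c_j|)$. So replacing $n_i=\infty$ by $n$ increases $\log M(F_{\mathbf n})$ by
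$$
\psi(n)=\int_0^\infty(\varphi_\infty(s)-\varphi_n(s))W(s)\frac{ds}s,\qquad W(s)=\EE\prod_{j\ne i}\varphi_{n_j}\big(s|\Psi_i(x)/\Psi_j(x)|\big).
$$

At angular distance $u$ from a root of $\Psi_i$, we have $|\Psi_i/\Psi_j|=a_j|u|+O(u^2)$ with $a_j>0$. Omitting the error terms changes the product by $O(su^2(1+s|u|)^{-4})$, as $r\ge18$. Away from these roots the product is $O(s^{-4})$. Hence
$$
W(s)=w/s+O(s^{-2})\qquad(s\ge1),
$$
where $w$ is the sum, over the roots, of the integrals $\frac1{2\pi}\int_\R\prod_{j\ne i}\varphi_{n_j}(a_j|u|)\,du$. Such an integral is the density at $0$ of the real part of $Z=\sum_{j\ne i}a_jy_jG_{n_j}$. As $Z$ is rotation invariant, this density is at least $1/(\pi\max|Z|)$. Thus $w\asymp1$.

By~\eqref{eq:bessel} and $\int_0^\infty(1-J_0(s))s^{-2}ds=1$,
$$
\psi(n)=w\,(\EE|G_n|-\EE|G_\infty|)+O(n^{-9/4}).
$$
The Fourier series of $|1-z|$ gives
$$
\EE|G_n|-\EE|G_\infty|=\frac{32}{\pi^2}\sum_{j\ge1}\frac1{(4j^2-1)(4j^2n^2-1)}.
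$$
So $\psi(n)=w'n^{-2}+O(n^{-9/4})$, with $w'\asymp1$ independent of $n$. For small $\epsilon$ we can therefore choose $n$ with $0<\epsilon-\psi(n)\ll\epsilon^{9/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exc}]
Let $M_1=M(F_{(\infty,\dots,\infty)})$. Jensen's formula in $y_r$ shows that $M_1>1$: the coefficient of $y_r$ has Mahler measure $1$, and on an open set it is smaller in modulus than the sum of the other terms. Let $\tau=(1+\sqrt5)/2$, let $k$ be large, and put $m=\lfloor\tau M_1^k\rfloor+1$. Then $\log m-\log(\tau M_1^k)$ is positive and tends to $0$.

Take the product of $k$ copies of $F_{(\infty,\dots,\infty)}$ in disjoint sets of variables, and apply Lemma~\ref{l:tune} successively to its $rk$ parameters. We obtain a polynomial $G$ of height one, with at most $L_0^k$ terms, such that
\begin{equation}\label{eq:close}
0<\log m-\log(\tau M(G))<\exp\big(-(10/9)^{rk}\big).
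\end{equation}

Substitute rapidly increasing powers of $x$ for the variables, one factor after another, taking $y_r$ last in each factor. This preserves height one and, by Theorem~\ref{t:Lawton}, the inequalities~\eqref{eq:close}. Each factor takes the form $A_0+x^nA_1$, where $A_1$ vanishes only at roots of unity and has fewer terms than $A_0$.

A number $\alpha\ne0$ which is not a root of unity is a root of $A_0+x^nA_1$ for at most one $n$. If $1/\alpha$ is a root as well, then $A_0(\alpha)A_0(1/\alpha)=A_1(\alpha)A_1(1/\alpha)$. This equation has finitely many solutions, since the constant terms of its two sides differ. Taking each $n$ large, we thus obtain a polynomial $g$ for which $g(\alpha)=g(1/\alpha)=0$ only at roots of unity. We divide by a power of $x$ so that $g(0)\ne0$.

Let $g^*$ be the reciprocal polynomial of $g$, and let $p=1+x^q-x^{2q}$ with $q$ large. Then $M(p)=\tau$, and $|p|\ge1$ on the unit circle, with equality at finitely many points only. The common factors of $pg$ and $g^*$ are cyclotomic. For large $n$, the polynomial
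$$
g_n=x^npg+g^*
$$
has height one and $L\le4L_0^k$ terms. By Theorem~\ref{t:Lawton} and Jensen's formula, $M(g_n)\to\tau M(g)$. As in the previous paragraph, the reciprocal irreducible factors of $g_n$ are cyclotomic for large $n$. Apply Theorem~\ref{t:Schinzel} after cancelling the common factors. For a large prime $n$, it shows that $g_n$ is a product of cyclotomic polynomials and one irreducible nonreciprocal polynomial $f$.

The polynomial $f$ has no root of modulus $1$, and $M(f)=M(g_n)$. Let $\beta$ be a root of $f$ with $|\beta|>1$; it is a unit. Since $\log m=O(k)$, Theorem~\ref{t:rho} and~\eqref{eq:close} give, for large $k$,
$$
\log\frac m{\rho_m(\beta)}\ge\frac{m^{-L}}{L^2}\ge\exp\big(-O(kL_0^k)\big)>\exp\big(-(10/9)^{rk}\big)>\log\frac mM>0 .
$$
Thus $\rho_m(\beta)<M$ and $m=\lceil M\rceil$. Proposition~\ref{p:lower} and Corollary~\ref{c:upper} yield $\nu(\beta)=m+1$.
\end{proof}

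\section{Comments}\label{s:comments}

For bases with no conjugate on the unit circle, Theorem~\ref{t:main} decides whether $m\ge3$ digits suffice, except when $\rho_m(\beta)=M$. This equality holds for $m=M$ when all conjugates lie outside the unit circle. We then obtain only $\nu(\beta)\in\{M,M+1\}$, and the bases $3$ and $2$ show that both values occur. We do not know whether the equality can hold for any other base. When $M<2$, three digits suffice. They are necessary for real $\beta>1$, because digits of both signs are needed.

Our upper bounds include Salem numbers and all other bases with a conjugate of modulus $1$. For these bases we have proved the lower bound only under the condition of Remark~\ref{r:uniform}.

The hypothesis $m\ge d+3$ allows a sparse representation of zero with rational digits, leaving one digit free. We do not know whether $\nu_\Z(\beta)$ can exceed $\nu(\beta)$ when $M$ is small compared with $d$. Finally, our digits are large and far from consecutive, so the problem of the smallest interval of integer digits posed in~\cite{DV} is not settled here.

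\end{document}
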